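\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\bR{\mathbb R}
\newcommand\bC{\mathbb C}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\cL{\mathcal L}
\newcommand\cB{\mathcal B}
\DeclareMathOperator\Conf{Conf}
\DeclareMathOperator\re{Re}

\title{Who Needs Long Bars? Noncrossing Unit Linkages are Universal,\\ and Global Rigidity Takes Two Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linkage is \emph{globally noncrossing} if its edge lengths and pins alone prevent all crossings. Abel, Demaine, Demaine, Eisenstat, Lynch, and Schardl proved that such linkages draw every compact semialgebraic set, and that their realization, rigidity, and global rigidity problems are complete for $\exists\bR$ or $\forall\bR$. They asked what survives when the edge lengths are restricted to $\{1,2\}$ or to $\{1\}$.

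We answer this question completely. All four results hold for lengths in $\{1,2\}$. For unit lengths, universality and the hardness of realization and rigidity still hold, but global rigidity becomes trivial: even if crossings are allowed, no unit-distance graph with more than three vertices is globally rigid. This last fact settles another question of the same authors, and its proof uses Hilbert reciprocity.

Our construction also shows that every compact real algebraic set, and hence every closed smooth manifold, is the entire configuration space of a globally noncrossing linkage with lengths in $\{1,2\}$. This removes the extra copies from the universality theorem of Kapovich and Millson.
\end{abstract}

\section{Introduction}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c|c}
\bf Graph type & \bf Realization & \bf Rigidity & \bf Global rigidity & \bf Universal\\ \hline
Globally noncrossing & $\exists\bR$ \cite{Abel} & $\forall\bR$ \cite{Abel} & $\forall\bR$ \cite{Abel} & yes \cite{Abel}\\
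\quad with lengths in $\{1,2\}$ & $\pmb{\exists\bR}$ & $\pmb{\forall\bR}$ & $\pmb{\forall\bR}$ & \bf yes\\
\quad with unit lengths & $\pmb{\exists\bR}$ & $\pmb{\forall\bR}$ & \bf trivial & \bf yes\\ \hline
Unit lengths, crossings allowed & $\exists\bR$ \cite{Schaefer} & $\forall\bR$ \cite{Abel} & \bf trivial & yes \cite{Abel}\\ \hline
\end{tabular}
\caption{New results (bold) and earlier ones (cited). A class name indicates completeness for that class. ``Universal'' means that every compact semialgebraic subset of the plane can be drawn.}
\label{tab:results}
\end{table}

A model made of identical bars is easy to fold. Two equilateral triangles with a common edge can be laid on top of each other, and any piece of the triangular lattice collapses onto a single triangle. It is therefore not clear that a large graph with unit edges can hold any shape at all, unless crossings are forbidden by decree. This paper determines how much such graphs can do.

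\paragraph{Universality and hardness.}
Kempe \cite{Kempe} described in 1876 how to trace an algebraic curve with a linkage. Complete proofs and extensions came much later \cite{KM,King,Abbott}. In particular, Kapovich and Millson \cite{KM} showed that, for every compact real algebraic set $V$, some linkage has a configuration space consisting of finitely many copies of $V$. Kourganoff \cite[Section~1.2]{Kourganoff} records as open whether one copy can be achieved when $V$ is a manifold. On the computational side, Schaefer \cite{Schaefer} proved that realizing unit-distance graphs is $\exists\bR$-complete and that rigidity of linkages is $\forall\bR$-complete.

These constructions let bars cross. Abel et al.~\cite{Abel}, whose work is the closest to ours, removed the crossings. Their Main Theorem builds a globally noncrossing linkage that draws a piece of a given algebraic set. The resulting universality theorem uses arbitrary real lengths, and the hardness theorems use integer lengths bounded by a constant larger than $10^{42}$. They also simulate their linkage with unit edges, but then crossing configurations reappear and must be tolerated or ruled out by definition. They ask whether global noncrossing is compatible with lengths in $\{1\}$ or $\{1,2\}$, and whether any unit-distance graph larger than a triangle is globally rigid.

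\paragraph{Our results: one length or two.}
We strengthen that Main Theorem so that it produces globally noncrossing linkages with these lengths (Theorem~\ref{thm:main}). Table~\ref{tab:results} shows the outcome.
\begin{enumerate}
\item Globally noncrossing unit linkages draw every compact semialgebraic set (Theorem~\ref{thm:universal}).
\item For globally noncrossing unit graphs, realization is $\exists\bR$-complete and rigidity is $\forall\bR$-complete. With lengths in $\{1,2\}$, global rigidity is $\forall\bR$-complete as well (Theorem~\ref{thm:hard}).
\item Every closed smooth manifold is diffeomorphic to the configuration space of a globally noncrossing linkage with lengths in $\{1,2\}$ (Theorem~\ref{thm:manifold}).
\item The only globally rigid unit-distance graphs are $K_1$, $K_2$, and $K_3$ (Theorem~\ref{thm:none}). So the second length in item~2 is necessary.
\end{enumerate}
As in \cite{Abel}, a configuration may place two vertices at the same point. This matters for item~4. If only injective realizations compete, as in the recent work of Dewar et al.~\cite{Dewar}, then every unit-distance $2$-tree has a unique realization.

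Several ingredients are borrowed. Contraparallelograms go back to Kempe, braced parallelograms appear in \cite{KM,Abbott}, and flat triangles with sides $1,1,2$ appear in \cite{Saxe}. Our guards and joints are variants of the Moser spindle \cite{Moser}, whose mechanism also underlies the Beckman--Quarles theorem \cite{BQ}. From \cite{Abel} we take the form of the Main Theorem, the reductions that follow from it, angular coordinates, the use of pins for real coefficients, and the gluing of three rigid pieces around a vertex. Colouring unit-distance graphs by reduction modulo a prime is a known technique \cite{Woodall,Madore}.

\section{Description of the Main Construction}

\subsection{Definitions: Linkages and Graphs}

We use the terminology of \cite{Abel}. A \emph{linkage} $\cL$ is a connected graph with positive edge lengths, some of whose vertices are \emph{pinned} to points of the plane. A \emph{configuration} is a map from the vertices to the plane that respects lengths and pins, and $\Conf(\cL)$ is the space of these maps. A configuration is \emph{noncrossing} if two edges meet only at a vertex that they share in the graph. The linkage is \emph{globally noncrossing} if all its configurations are noncrossing. A configuration of an unpinned graph is \emph{rigid} if all nearby configurations are congruent to it, and \emph{globally rigid} if all configurations are.

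For a tuple $X$ of vertices, let $\pi_X$ send a configuration to the positions of $X$. We say that $X$ \emph{draws} the image of $\pi_X$. It draws \emph{rigidly} if the fibres of $\pi_X$ are finite. It draws \emph{liftably} if every path in the image lifts to $\Conf(\cL)$, from any configuration over its starting point.

We identify the plane with $\bC$ and put
\[
\zeta=e^{i\pi/3},\qquad \omega=\zeta^2=\zeta-1,\qquad \Lambda=\bZ+\bZ\zeta .
\]
Coordinates are oblique: $(x,y)$ denotes the point $x+y\zeta$. A \emph{lattice direction} is a power of $\zeta$.

\subsection{Specification of the Main Theorem}

The construction has two modes. In \emph{unit mode} all edges have length $1$. In \emph{$\{1,2\}$ mode} length $2$ is also allowed. In both, the output is an ordinary linkage with no further constraints.

\begin{theorem}\label{thm:main}
Fix either mode.

\smallskip\noindent\textbf{Part I.}
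Let $F$ consist of $s$ real polynomials of degree at most $d$ in the coordinates of $m$ points, let $Z(F)\subseteq\bR^{2m}$ be their common zero set, and let $\rho\ge1$ be an integer. There is a globally noncrossing linkage $\cL$ of size $\operatorname{poly}(m^d,d^d,s,\rho)$, with a tuple $X$ of $m$ vertices that draws liftably and rigidly, such that for some vector $t$,
\[
t+\bigl(Z(F)\cap[-\rho,\rho]^{2m}\bigr)\subseteq\pi_X(\Conf(\cL))\subseteq t+Z(F).
\]

\noindent\textbf{Part II.}
Suppose that $\rho=1$ and that the coefficients are integers of absolute value at most $M$. Then $\cL$ can instead be built in time $\operatorname{poly}(m^d,d^d,s,M)$ with just three pins, and every configuration of the unpinned graph is congruent to exactly one configuration of $\cL$.

\smallskip\noindent\textbf{Part III.}
If moreover $0\in Z(F)$, then a configuration $C_0$ with $\pi_X(C_0)=t$ can be computed within the same time. Its coordinates lie in a fixed number field, and in a fixed basis they have bounded denominators. In $\{1,2\}$ mode its oblique coordinates are rational, and it is the only configuration over $t$.

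\smallskip\noindent\textbf{Part IV.}
For every compact real algebraic set $V$, some globally noncrossing linkage has configuration space homeomorphic to the product of $V$ and a nonempty finite set. In $\{1,2\}$ mode the finite set is a single point, and the homeomorphism and its inverse are given by rational functions without poles.
\end{theorem}

\subsection{Roadmap}

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:apps} deduces hardness and universality from the statement of Theorem~\ref{thm:main}. Section~\ref{sec:unit}, which is independent of the rest, treats global rigidity with unit lengths. Section~\ref{sec:construction} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic Sets and the Existential Theory of the Reals}

The class $\exists\bR$ consists of the problems reducible in polynomial time to the existential theory of the reals, and $\forall\bR$ consists of their complements. We use three facts from \cite[Section~3]{Abel}; the last two build on \cite{Schaefer}.

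\begin{lemma}[\cite{Abel}]\label{lem:known}
\begin{enumerate}
\item[(a)] Every compact semialgebraic set is a coordinate projection of a compact algebraic set.
\item[(b)] It is $\exists\bR$-complete to decide whether polynomials of degree at most $4$ with coefficients in $\{0,\pm1,\pm2\}$ have a common real zero, even if all common zeros are promised to have coordinates in $[-1,1]$.
\item[(c)] It is $\exists\bR$-complete to decide whether homogeneous quartics with such coefficients have a nonzero common real zero.
\end{enumerate}
\end{lemma}

We also use a case of Schm\"udgen's Positivstellensatz \cite{Schmudgen}: if the real zero set of a polynomial $f$ is compact, then every polynomial that is strictly positive on it is a sum of squares modulo $f$.

\subsection{Folding the Triangular Lattice}

The \emph{colour} of $x+y\zeta\in\Lambda$ is $x-y$ modulo $3$. Every unit triangle has all three colours. Two points of the same colour that are at distance at most $2$ are at distance $0$ or $\sqrt3$.

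Our gadgets are specified by drawings. Given any configuration $f$ of a drawn graph, call a vertex $v$ \emph{fixed} if $f(v)=v$. An \emph{apex} over an edge is a vertex forming an equilateral triangle of the graph with it.

\begin{lemma}\label{lem:fold}
Let $f$ be a configuration of a graph drawn on $\Lambda$.
\begin{enumerate}
\item[(a)] A vertex with three noncollinear fixed neighbours is fixed. So is every vertex of a straight path with fixed ends.
\item[(b)] An apex over a fixed edge is fixed or mirrored in that edge. Two adjacent apexes over consecutive collinear fixed edges are both fixed or both mirrored.
\item[(c)] Consider a family of unit triangles of the graph that is connected through common edges. After composition with an isometry, $f$ maps their vertices into $\Lambda$ and preserves their colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is elementary. In (b), mirroring just one apex would double the length of the edge between them. For (c), normalize one triangle and proceed by induction: both possible apexes over a lattice edge are lattice points of the third colour.
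\end{proof}

\section{Globally Noncrossing Graphs and Linkages}\label{sec:apps}

\begin{theorem}[Hardness]\label{thm:hard}
For unit-distance graphs promised to be globally noncrossing, realization is $\exists\bR$-complete and rigidity is $\forall\bR$-complete. For graphs with lengths in $\{1,2\}$ under the same promise, global rigidity is also $\forall\bR$-complete.
\end{theorem}

\begin{proof}
Membership holds for arbitrary graphs \cite{Schaefer,Abel}. For realization, apply Part~II of Theorem~\ref{thm:main} to an instance $F$ of Lemma~\ref{lem:known}(b) and remove the pins. (If the number of variables is odd, add one and set it to zero.) The graph is globally noncrossing, and it is realizable exactly when $Z(F)\ne\emptyset$.

For the other two problems, apply Part~III to an instance of Lemma~\ref{lem:known}(c) and remove the pins. If $Z(F)=\{0\}$, there are finitely many configurations up to congruence, so $C_0$ is rigid. In $\{1,2\}$ mode there is only one, so $C_0$ is globally rigid. Otherwise $Z(F)$ contains a line through $0$. A short segment of it lifts to a motion from $C_0$ through noncongruent configurations, so $C_0$ is neither rigid nor globally rigid.
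\end{proof}

\begin{theorem}[Universality]\label{thm:universal}
The proper subsets of the plane drawn by globally noncrossing unit linkages are exactly the compact semialgebraic sets.
\end{theorem}

\begin{proof}
Without pins, a vertex draws the plane or the empty set. With a pin, it draws a projection of a compact algebraic set. Conversely, use Lemma~\ref{lem:known}(a) to write the given set as the projection of a compact set $Z(F)\subseteq[-\rho,\rho]^{2m}$ to its first two coordinates. Apply Part~I, keep the first vertex of $X$, and translate the pins.
\end{proof}

\begin{theorem}[Configuration Spaces]\label{thm:manifold}
Every closed smooth manifold is diffeomorphic to the configuration space of a globally noncrossing linkage with lengths in $\{1,2\}$.
\end{theorem}

\begin{proof}
By Tognoli's theorem \cite{Tognoli}, the manifold is diffeomorphic to a nonsingular real algebraic set. Apply Part~IV.
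\end{proof}

\section{Global Rigidity of Unit-Distance Graphs}\label{sec:unit}

We need two facts about a quadratic extension $L/K$ of number fields \cite{Neukirch}. First, by Hilbert reciprocity, the number of places of $K$ at which $-1$ is not a local norm from $L$ is even. Second, at a finite place that does not ramify in $L$, every unit is a local norm.

\begin{theorem}\label{thm:none}
No configuration of a unit-distance graph with at least four vertices is globally rigid.
\end{theorem}

\begin{proof}
Suppose first that the graph $G$ is $3$-colourable. Map its colour classes to the corners of a unit triangle. Some class has two vertices. Reflecting just one of them in the opposite side gives a second configuration, not congruent to the first. It therefore suffices to show that a globally rigid $G$ is $3$-colourable.

Call a configuration \emph{normalized} if it places the ends of a chosen edge at $0$ and $1$. By global rigidity, the only normalized configurations are some $(z_v)$ and its conjugate $(\bar z_v)$. They form a finite set defined by rational polynomial equations, so the $z_v$ are algebraic. Let $L$ be the field generated by all $z_v$ and $\bar z_v$, and let $K=L\cap\bR$. If $L=K$, all edge vectors are $\pm1$ and $G$ is bipartite. Otherwise $L=K(\sqrt{-D})$ for some positive $D\in K$.

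Let $\sigma\colon K\to\bR$ be an embedding with $\sigma(D)>0$. Extend it to $L$ by $\sqrt{-D}\mapsto i\sqrt{\sigma(D)}$. The extension commutes with complex conjugation, so it preserves the equation $u\bar u=1$ of every edge vector $u$. Thus $(\sigma(z_v))$ is a normalized configuration. It follows that $\sigma$ is the identity or conjugation on $L$, and hence the identity on $K$.

Consequently there is exactly one infinite place of $K$ at which $-1$ is not a local norm. By reciprocity there is also a finite one, and it must ramify in $L$. Let $\mathfrak P$ be the prime of $L$ above it, and let $p$ be its residue characteristic. Because of the ramification, conjugation fixes $\mathfrak P$ and acts trivially on its residue field.

For an edge vector $u$, the equation $u\bar u=1$ now shows that $u$ is a $\mathfrak P$-adic unit with $u^2\equiv1$. Hence $u\equiv\pm1\pmod{\mathfrak P}$. Since $G$ is connected, every $z_v$ has a residue in $\bZ/p$, and adjacent vertices have residues differing by $\pm1$. So $G$ has a homomorphism to a $p$-cycle, or to an edge if $p=2$, and is $3$-colourable.
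\end{proof}

\section{Lattice Bodies and the Main Construction}\label{sec:construction}

\subsection{Detailed Overview of Strategy}

The geometric half of the proof builds large pieces of the lattice that cannot fold. A \emph{tile} is a hexagon that cannot fold once one of its sides is straight. Tiles pass this property to their neighbours, so a \emph{sheet} of tiles needs only one straight side. A \emph{seed} supplies that side, and a sheet with a seed is a \emph{body} (Sections~\ref{sec:tiles}--\ref{sec:seeds}).

The algebraic half rewrites polynomial equations as linear equations between unit vectors. These are modelled by a \emph{blueprint}, a linkage whose graph is planar but whose configurations overlap heavily (Sections~\ref{sec:systems}--\ref{sec:blueprints}).

Finally, each vertex of the blueprint becomes a body that can only translate, and each edge becomes five parallel bars between two bodies. The bodies are laid out along a plane drawing of the graph, which removes the overlaps (Sections~\ref{sec:simulate}--\ref{sec:combine}). We make no attempt to optimize constants.

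\subsection{The Tile Gadget}\label{sec:tiles}

A \emph{slit} is made by deleting two adjacent lattice points. To describe it, move them to $0$ and $1$; the three horizontal rows around it are then as in Figure~\ref{fig:slit}. Every slit receives a \emph{guard}.
\begin{itemize}
\item In $\{1,2\}$ mode, the guard is an edge of length $2$ from $-\zeta$ to $\zeta$.
\item In unit mode, it has three new vertices $g,g',g''$, the two triangles $\zeta g'g''$ and $gg'g''$, and an edge from $g$ to $\bar\zeta$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(1cm,0cm)},y={(0.5cm,0.866cm)}]
\foreach \s in {0,7.5}{
 \begin{scope}[xshift=\s cm]
  \draw[gray] (-2,-1)--(4,-1) (-3,1)--(3,1) (-2,0)--(-1,0) (2,0)--(3,0);
  \foreach \x in {-2,-1,2,3}{
   \draw[gray] (\x,-1)--(\x,1) ({\x+1},-1)--({\x-1},1);}
  \fill (0,1) circle (1.5pt) node[above] {$\zeta$};
  \fill (1,-1) circle (1.5pt) node[below] {$\bar\zeta$};
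 \end{scope}}
\draw[very thick] (0,-1)--(0,1);
\begin{scope}[xshift=7.5cm]
 \draw[very thick] (0,1)--(1.395cm,0.421cm)--(1.457cm,-0.577cm)--(0.562cm,-0.132cm)--cycle;
 \draw[very thick] (1.395cm,0.421cm)--(0.562cm,-0.132cm) (1.457cm,-0.577cm)--(1,-1);
\end{scope}
\end{tikzpicture}
\caption{A slit and its guard, in $\{1,2\}$ mode (left) and unit mode (right).}
\label{fig:slit}
\end{figure}

If the lower row is fixed, the guard prevents $f(\zeta)=\bar\zeta$. In $\{1,2\}$ mode the long edge would have length $1$. In unit mode $f(g)$ is at distance $0$ or $\sqrt3$ from $f(\zeta)$, but at distance $1$ from $\bar\zeta$.

If both $\zeta$ and $\bar\zeta$ are fixed, the unit guard has four configurations: $g$ has two positions, and $g',g''$ can be exchanged. Relative to $\zeta$, the new vertices are approximately at $\pm0.96-1.44i$, $\pm0.90-0.45i$, and $\pm0.06-1.00i$. All four configurations are noncrossing and lie inside the slit.

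A \emph{tile} with integer sides $a,b,c\ge300$ starts as the lattice graph on the hexagon
\[
0\le y\le b+c,\qquad -b\le x\le a,\qquad 0\le x+y\le a+c .
\]
Its \emph{base} is the side $y=0$. To place the slits, consider the part of the hexagon where $y\le Y$, $x\ge X$, and $x+y\le Z$. Start from $(X,Y,Z)=(1,0,a-1)$ and grow this part by \emph{steps} of three kinds: decrease $X$, increase $Y$, or increase $Z$, each by $1$. First make $100$ $Y$-steps. Then make $X$-, $Z$-, and $Y$-steps cyclically, skipping any kind that has reached the boundary.

Each step adds a straight \emph{row} of points. The $X$- and $Z$-rows have $101$ points, and the $Y$-rows have at least $a-101$. Each added point is an apex over the previous part, except for the two ends of the base. Measured along the rows, the midpoints of consecutive rows of one kind differ by at most $1/2$.

Cut one slit in each row except the last of each kind. In the $j$th row of a kind, delete the two points nearest to the position $10\,(j\bmod4)$ beyond its midpoint, measured in a fixed sense. Orient the guard so that the earlier rows are below, as in Figure~\ref{fig:slit}. This completes the tile.

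Two slits of one kind that are at most three rows apart have centres at least $7$ apart along the rows. Every slit is at least $15$ steps from the ends of its row, and so at least $15$ lattice lines from all later rows of other kinds. Thus the holes are pairwise disjoint, avoid the corners, and leave the boundary cycle in place. The remaining lattice triangles are connected through common edges.

The \emph{skeleton} of a tile is its set of lattice vertices. A tile, or a union of tiles, is \emph{intact} in a configuration $f$ if $f$ agrees with an isometry on its skeleton.

\begin{lemma}[Tile Gadget]\label{lem:tile}
A tile is intact in every configuration in which its base is straight.
\end{lemma}

\begin{proof}
We first analyse one slit, in the coordinates of Figure~\ref{fig:slit}. Suppose that the lower row is fixed, and that the two points on one side of the slit, say $-2$ and $-1$, are fixed. We claim that $2$, $3$, and $\zeta-2,\dots,\zeta+2$ are fixed.

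By Lemma~\ref{lem:fold}(b), the points $2$ and $3$ are both fixed or both mirrored in the lower row. In either case $f$ preserves the real parts of the apexes $\zeta-2$ and $\zeta+2$. The path of four edges between them must therefore be horizontal. Since $\zeta-2$ is fixed or mirrored, $f(\zeta)$ is $\zeta$ or $\bar\zeta$. The guard excludes $\bar\zeta$, so the path is fixed. Finally $2$ is adjacent to $\zeta+2$, so it is not mirrored. This proves the claim.

Now fix the base and add the rows in order. The apexes of a row form \emph{runs}, separated by the row's own slit and by the three points above the slit of the preceding row of its kind. By Lemma~\ref{lem:fold}(b), a run with one fixed vertex is fixed. If there is a preceding slit, the claim has already fixed the three points above it and one vertex in each adjoining run. Applying the claim to the row's own slit, if it has one, fixes the remaining run.

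It remains to find one fixed apex in the first row of each kind. For the first $Y$-row, reflect the configuration in the base if necessary. In the first $X$-row, the point $(0,1)$ has the fixed neighbours $(0,0)$, $(1,0)$, and $(1,1)$. The first $Z$-row is symmetric.
\end{proof}

\subsection{Sheets and Tips}

Let $N=1000$. A \emph{honeycomb} is a tiling of the plane by regular lattice hexagons of side $N$. Given a finite connected subgraph $S$ of its edges, put a tile in every cell that touches $S$, identifying common boundary vertices and edges. The result is a \emph{sheet}.

At a leaf $v$ of $S$, we may replace the cell straight ahead by a tile of another size with the same corner sector at $v$. This tile must meet the rest of the sheet only along its two sides at $v$. We use this option in two ways. A \emph{root} is such a tile whose sides at $v$ are at least $N$; its base is prescribed. An \emph{end tile} has sides at $v$ of length at most $N$, and its corner opposite $v$ is a \emph{tip}. If the sheet has a root, we order the tiles with the roots first and choose the base of every other tile inside the boundary of an earlier one.

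\begin{lemma}\label{lem:sheet}
A sheet with at least one root is intact whenever the bases of its roots are straight.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tile} and induction, each tile is intact. Consider the three tiles at a vertex of $S$. The isometries of any two agree or differ by the reflection in their common side. Comparing orientations shows that the number of reflections is even, and two reflections in different lines do not cancel. So the three isometries agree. Since $S$ is connected, all the isometries agree.
\end{proof}

Whether or not a sheet is intact, its lattice triangles are connected through common edges. So Lemma~\ref{lem:fold}(c) applies to them, and in particular to all corners of its tiles.

A tip can be put at any $z\in\Lambda$, pointing in any lattice direction $e$. Indeed, the honeycomb vertices entered by an edge of direction $e$ form a coset of $Ne\,(3\bZ+(1+\zeta)\bZ)$. One of them, $v$, therefore satisfies
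\[
z-v=e\,(a\zeta+b\bar\zeta+c)=e\,\bigl((a-b)\zeta+b+c\bigr)
\]
with $300\le a,b\le N$ and $10N\le c<13N$. Use the end tile with these sides. We always let $S$ approach $v$ by a zigzag in direction $e$. Then, near its tip, the sheet lies in the $120^\circ$ sector of that corner.

\subsection{The Seed Gadgets}\label{sec:seeds}

\begin{lemma}[Seed Gadget]\label{lem:seed}
There is a constant $R$ with the following property in either mode. Suppose that one branch of a sheet without roots runs radially to the centre of a disk of radius $R$ and ends there, and that the disk is otherwise empty. By changing the graph inside the disk and choosing the bases of the tiles, we obtain a graph, called a \emph{body}, such that:
\begin{enumerate}
\item every configuration is congruent to one that fixes the skeleton of the sheet;
\item there are finitely many of the latter configurations, and all are noncrossing;
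\item in $\{1,2\}$ mode there is only one.
\end{enumerate}
\end{lemma}

In each mode we build one finite graph with these properties, in which a sheet borders the unbounded face. The proofs are unaffected if that sheet is extended outwards. We can therefore align its honeycomb with the given one and join it to the given branch.

\begin{proof}[Proof in $\{1,2\}$ mode]
Let $n=10N$. The \emph{spine} is the unit path $0,1,\dots,2n+1$. Define
\[
r_j=2j+2\omega\ \ (0\le j\le n+1),\quad s_j=r_j+2\zeta\ \ (0\le j\le n),\quad t_j=s_j+2\zeta\ \ (1\le j\le n-2).
\]
The upper \emph{comb} consists of all triangles of the forms $\{2j,r_j,r_{j+1}\}$, $\{r_j,r_{j+1},s_j\}$, $\{s_{j-1},r_j,s_j\}$, and $\{s_j,s_{j+1},t_j\}$. They are equilateral of side $2$. The lower comb is the image of the upper one under $z\mapsto\bar z+1$.

Put a root tile above the upper comb, with base from $t_1$ to $t_{n-2}$, and another in the corresponding place below. Their other sides are free. Choose them at least $10N$ so that an outer corner of each root is a honeycomb vertex with the correct sector. Let $S$ be a large honeycomb cycle around everything, with two spurs leading to these corners. Finally, prolong the row $r_0,\dots,r_{n+1}$ by straight unit paths in both directions until they reach the sheet, and do the same below.

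Consider any configuration. Apply Lemma~\ref{lem:fold}(c), scaled by $2$, to the upper comb. The vertices $2j$ and $2j+2$ have different colours, so they are at distance at least $2$. Thus the spine is straight at its odd interior vertices. The lower comb makes it straight at the even ones. Place the spine on the real axis, as drawn.

By Lemma~\ref{lem:fold}(b), the rows $r_1,\dots,r_n$ and $s_1,\dots,s_{n-1}$ are horizontal and keep their real parts. So the $t_j$ keep their real parts, and the base through them is straight and horizontal. The same holds below, and Lemma~\ref{lem:sheet} shows that the sheet is intact. The two bases are then at distance $6\sqrt3$, so none of the six layers between them is folded back. After a reflection if necessary, the sheet and all the vertices just listed are fixed. Now $r_0$ and $r_{n+1}$ lie on straight paths with fixed ends, and then $s_0$ and $s_n$ have three noncollinear fixed neighbours. The same holds below.
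\end{proof}

With unit edges, colours alone only keep vertices a short distance apart. We amplify this by arithmetic: the relative rotations of several sheets will force a nonzero lattice vector to be divisible by a large power of $3$.

\begin{proof}[Proof in unit mode]
Let $\mu=(5+\sqrt{-11})/6=e^{i\theta}$, where $\theta\approx33.56^\circ$ is the apex angle of the triangle with sides $\sqrt3,\sqrt3,1$. Then
\begin{equation}\label{eq:mu}
3-5\mu+3\mu^2=0 .
\end{equation}
The number $\mu$ is not a root of unity and does not lie in $\bQ(\zeta)$. For $k\ge2$ we have
\begin{equation}\label{eq:power}
3^{k-1}\mu^k=A+B\mu,\qquad B=\beta_k,\quad A=-3\beta_{k-1},\quad \beta_j=3^{j-1}\frac{\sin j\theta}{\sin\theta}.
\end{equation}
Here $\beta_1=1$, $\beta_2=5$, and $\beta_{j+1}=5\beta_j-9\beta_{j-1}$, so the $\beta_j$ are integers prime to $3$. Fix a large even $k$ with $k\theta\in(260^\circ,280^\circ)$ modulo $360^\circ$. Then $A>0$.

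\paragraph{Step 1: Choose the lengths.}
We need positive integers $g_1,\dots,g_{k-1}$, all prime to $3$, with
\begin{equation}\label{eq:close}
A+\sum_{j=1}^{k-1}5g_j\mu^j\in\bZ\mu^k .
\end{equation}
First ignore positivity. For $0\le j\le k-2$, put $c_j=(-1)^{j/2}A/3$ if $j$ is even and $c_j=5$ if $j$ is odd. The polynomial $(3-5\xi+3\xi^2)\sum c_j\xi^j$ vanishes at $\mu$ and has constant term $A$. Its coefficients of $\xi,\dots,\xi^{k-1}$ are divisible by $5$ and not by $3$. This gives an integer solution $(g_j^0)$.

Next put $\gamma_2=\gamma_3=1/10$ and $\gamma_j=10^{4-j}$ for $4\le j<k$. Define $\gamma_1\in\bQ$ by $\sum\gamma_j\sin((k-j)\theta)=0$, which says that $\sum\gamma_j\mu^j\in\bQ\mu^k$. In this sum the coefficient of $\gamma_1$ is negative, the term $j=4$ exceeds $0.56$, and the other terms total less than $0.32$ in absolute value. So $\gamma_1>0$. Take $g_j=g_j^0+3G\gamma_j$, where $G$ is a large integer that clears all denominators.

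\paragraph{Step 2: Place the shared vertices.}
Put $q_0=0$, $q_1=3^{k-1}\mu^k$, $o_0=A$, and for $1\le j<k$,
\[
o_j=o_{j-1}+5g_j\mu^j,\qquad p_j=o_{j-1}+3g_j\mu^{j-1}=o_j-3g_j\mu^{j+1}.
\]
We build sheets $\Sigma_0,\dots,\Sigma_k$, with $\Sigma_j$ drawn on a translate of $\mu^j\Lambda$. They share only the following vertices:
\[
o_j\in\Sigma_j\cap\Sigma_{j+1},\qquad p_j\in\Sigma_{j-1}\cap\Sigma_{j+1},\qquad q_0\in\Sigma_0\cap\Sigma_k,\qquad q_1\in\Sigma_1\cap\Sigma_k .
\]
By \eqref{eq:mu}--\eqref{eq:close}, the shared vertices of $\Sigma_j$ lie on one line of direction $\mu^j$, at integer distances from each other.

The polygonal path $\Pi=q_1q_0o_0o_1\cdots o_{k-1}$ is simple. Indeed, it rises along a convex chain from $o_0$ to $o_5$, and from $o_3$ onwards each edge is about ten times as long as the next and turns into it by $\theta$. The point $p_j$ is the apex of an isosceles triangle with base angles $\theta$ on the outer side of $o_{j-1}o_j$. For the same reasons, these points are distinct and lie off $\Pi$.

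\paragraph{Step 3: Build the sheets.}
On the edges of $\Pi$, in order, erect tiles $T_*,T_0,\dots,T_{k-1}$ with these edges as bases and other sides $100N$. Put $T_*$ and the even-numbered tiles on the left of $\Pi$, and the others on the right. The root of $\Sigma_j$ is $T_j$ for $j<k$, and the root of $\Sigma_k$ is $T_*$. Each root is attached to its sheet at a corner of the side opposite its base.

All other occurrences of shared vertices are tips. At $p_j$, the tip of $\Sigma_{j-1}$ fills the angles $[0^\circ,120^\circ]$ measured from $\mu^{j-1}$, and the tip of $\Sigma_{j+1}$ fills $[60^\circ,180^\circ]$ measured from $\mu^{j+1}$. At $o_{k-1}$, the tip of $\Sigma_k$ fills $[0^\circ,120^\circ]$ measured from $\mu^k$. At $q_1$, the tip of $\Sigma_1$ fills any of its lattice sectors that avoids $T_*$.

To connect each root to its tips, draw the following noncrossing arcs alongside $\Pi$. On the left, join consecutive members of $T_0,T_2,\dots,T_{k-2},o_{k-1}$, and outside these arcs join $T_*$ to $o_{k-1}$. On the right, join consecutive members of $q_1,T_1,T_3,\dots,T_{k-1}$. The complement of $\Pi$ is connected. So an isotopy fixing a neighbourhood of $\Pi$ drags the arc between $\Sigma_{j-1}$ and $\Sigma_{j+1}$ through $p_j$, along the axes of the two tips, for all $j$. Cut these arcs at the $p_j$, and replace all arcs by paths in the appropriate honeycombs.

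There is room for the tiles along these paths. Only three arcs start near $q_0,q_1,o_0$. They can leave upwards from $T_0$, leftwards from $T_*$, and downwards from $q_1$, and they are far apart when $k$ is large. With $k$ fixed, the rest is a fixed figure magnified by $G$, up to bounded errors. At least one arc borders the unbounded face.

\paragraph{Step 4: Add joints and cables.}
At $o=o_j$, the two tiles leave gaps of angles $60^\circ-\theta$ and $60^\circ+\theta$. Let $e,e'$ be the unit vectors along the sides of the wider gap. In this gap add an apex $a$ over the edge from $o+e$ to $o+2e$, and an apex $a'$ over the edge from $o+e'$ to $o+2e'$. Both are at distance $\sqrt3$ from $o$, and $\angle aoa'=\theta$. Add the unit edge $aa'$. We call this a \emph{joint}.

At $p_j$ there is a gap of angle $2\theta-60^\circ\approx7.1^\circ$. Join the two vertices at distance $2$ from $p_j$ on its sides by a \emph{cable}, a path of two unit edges. Both positions of the middle vertex lie on the bisector of the gap, at distances about $1$ and $3$ from $p_j$. Neither causes a crossing.

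\paragraph{Step 5: Every configuration has the intended rotations.}
Let $f$ be a configuration. By Lemma~\ref{lem:fold}(c), the triangles of each sheet, including its joint triangles, are mapped into a congruent copy of $\Lambda$, with colours preserved.

At a joint, $a$ has the colour of $o$ in one sheet, and $a'$ has the colour of $o$ in the other. So $f(a)$ and $f(a')$ are at distance $0$ or $\sqrt3$ from $f(o)$. The edge $aa'$ forces both distances to be $\sqrt3$ and the angle to be $\pm\theta$. After a rotation, the lattice containing the image of $\Sigma_j$ is therefore a translate of $\mu^{h_j}\Lambda$, where $h_0=0$ and $h_{j+1}-h_j=\pm1$.

Suppose that $h_{j-1}=h_{j+1}$. The vector $f(o_j)-f(o_{j-1})$ lies in $\mu^{h_j}\Lambda$. Going through $p_j$ shows that it also lies in $\mu^{h_{j-1}}\Lambda$. Since $\mu\notin\bQ(\zeta)$, it is zero. But $o_{j-1}$ and $o_j$ have different colours in $\Sigma_j$, because $3\nmid5g_j$. Hence $h_j$ is monotone, and after a reflection we may assume $h_j=j$.

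\paragraph{Step 6: Nothing folds.}
The vectors $f(q_1)-f(q_0)$, $f(o_0)-f(q_0)$, and $f(q_1)-f(o_0)$ lie in $\mu^k\Lambda$, $\Lambda$, and $\mu\Lambda$, and the first is the sum of the other two. Up to a scalar, \eqref{eq:power} is the only relation between $\mu^k,1,\mu$ over $\bQ(\zeta)$. So the three vectors equal
\[
\lambda3^{k-1}\mu^k,\qquad \lambda A,\qquad \lambda B\mu
\]
for some $\lambda\in\bQ(\zeta)$. Since $3\nmid B$, we have $\lambda\in\Lambda$. For the same reason, $q_1$ and $o_0$ have different colours in $\Sigma_1$, so $\lambda\ne0$. The base of $T_*$ is a path of length $3^{k-1}$, so $|\lambda|\le1$. Thus $\lambda$ is a power of $\zeta$. After a rigid motion, $q_0,q_1,o_0$ are fixed. The bases of $T_*$ and $T_0$ are straight, so $\Sigma_k$ and $\Sigma_0$ are intact.

Suppose inductively that $\Sigma_{j-1}$ is intact with two of its shared vertices fixed, where $1\le j<k$. Its shared vertices are collinear, so all are fixed, including $o_{j-1}$ and $p_j$. The sides of the triangle $f(o_{j-1})f(p_j)f(o_j)$ give a multiple of the relation \eqref{eq:mu}, and one side is as drawn. So $o_j$ is fixed too. Then the base of $T_j$ is straight and $\Sigma_j$ is intact.

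Each sheet is now fixed or mirrored in its line of shared vertices. Measured from $\mu^{j-1}$, the ends of the cable at $p_j$ lie in the directions $\pm120^\circ$ and $2\theta\pm60^\circ$, where a minus sign means that the sheet is mirrored. Any minus sign makes the angle between them exceed $110^\circ$, so that their distance exceeds $2$. Every sheet carries an end of a cable, so all sheets are fixed.

Mirroring an apex of a joint would increase $\angle aoa'$ by $60^\circ$, so the joints are fixed as well. Only the guards and the middle vertices of cables remain. They have finitely many positions, all noncrossing.
\end{proof}

\subsection{Arithmetic with Unit Vectors}\label{sec:systems}

A \emph{linear system} has variables ranging over the unit circle and equations $\sum c_ju_j=0$ with integer coefficients. Some variables are \emph{constants} with prescribed values, always including $1$ and $\zeta$. Its \emph{size} is the number of variables plus the sum of all $|c_j|$. It is \emph{narrow} if each variable comes with an arc of length $30^\circ$ that contains its value in every solution.

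Call a function of unit inputs \emph{computable} if it is one of the variables of a linear system with the following properties. The only constants are $1$ and $\zeta$, there is exactly one solution for every input, and all variables are pole-free rational functions of the input over $\bQ(\zeta)$. Compositions of computable functions are computable.

\begin{lemma}[Multiplication Gadget]\label{lem:mult}
The functions $1/x$ and $xy$ are computable.
\end{lemma}

\begin{proof}
\emph{Contraparallelograms.}
For $a\in\{2,3\}$, the map $M_a(s)=(s-a)/(1-as)$ preserves the unit circle and fixes $\pm1$. Let $R(x_0,x_1,x_2)$ denote the equations
\[
x_1-ax_0=y_0-ay_1,\qquad x_2-ax_1=y_1-ay_2\qquad(a=2,3),
\]
with new variables $y_0,y_1,y_2$ for each $a$. Put $s=x_1/x_0$ and $t=x_2/x_1$. The solutions $(y_0,y_1)$ of the first equation are $(x_1,x_0)$ and its mirror image in the line spanned by $x_1-ax_0$, which is $M_a(s)(x_0,x_1)$. The second equation is similar, so
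\[
y_1/x_1\in\{1/s,\,M_a(s)\}\cap\{t,\,M_a(t)\}.
\]
If $s=t$, this intersection is $\{M_a(s)\}$, and the unique solution is $y_j=M_a(s)x_j$.

Suppose that $s\ne t$ and $st\ne1$. Then for each $a$ we need $t=M_a(s)$ or $1/s=M_a(t)$, that is,
\[
t-s=a(st-1)\qquad\text{or}\qquad st-1=a(s-t).
\]
Thus $(t-s)/(st-1)$ lies in both $\{2,-1/2\}$ and $\{3,-1/3\}$, which is impossible. In summary, $R$ implies $x_0x_2=x_1^2$ or $x_0=x_2$, and in the former case it has a unique solution.

\emph{Inverses and rotations.}
The numbers $\omega=\zeta-1$ and $\omega^2=-\zeta$ are available. Impose $R(x,c,z_c)$ for $c=1,\omega,\omega^2$, together with $\sum z_c=0$. Each $z_c$ is $c^2/x$ or $x$. Three unit vectors with sum zero are distinct, so at least two of them equal $c^2/x$, and then so does the third. Hence $1/x$ and $\omega/x$ are computable, and so are $\omega^{\pm1}x$.

\emph{Squares.}
Impose $R(x_0,x_1,x_2)$ and $R(\omega x_0,x_1,\omega^{-1}x_2)$. We cannot have both $x_0=x_2$ and $\omega x_0=\omega^{-1}x_2$. So $x_1^2/x_0$ is computable, and therefore $x^2$ and $x^2y^2$ are. So are $y'=M_2(y)$ and $y''=yM_2(y)$, which occur in $R(1,y,y^2)$. They satisfy $y-y'+2y''=2$.

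\emph{Products.}
Introduce variables $z,z',z''$ and impose
\[
z^2=x^2y^2,\qquad z'^2=x^2y'^2,\qquad z''^2=x^2y''^2,\qquad z-z'+2z''=2x .
\]
Then $(z,z',z'')=x(\pm y,\pm y',\pm y'')$, and those of the terms $y,-y',2y''$ that receive a minus sign have sum zero. All three have sum $2$. By comparing moduli, the only possible nonempty subset is $\{y,-y'\}$, and $y=y'$ means $y=\pm1$. So $z=xy$ unless $y=\pm1$, and $z=xy$ always determines $z'$ and $z''$. Add a second copy of these equations with $\omega y,\omega z$ in place of $y,z$. Since $y$ and $\omega y$ are not both $\pm1$, the solution is unique and has $z=xy$.
\end{proof}

\begin{lemma}\label{lem:system}
There is a constant $\eta>0$ with the following property. Let $W$ be the set of unit solutions of finitely many polynomial equations of degree at most $d$ in $u_1^{\pm1},\dots,u_n^{\pm1}$, with complex coefficients. Suppose that $|u_j-1|\le\eta/d$ on $W$ for all $j$. Then the solution set of some narrow linear system projects bijectively onto $W$, with a pole-free rational inverse. Its size is polynomial in $n$, $d$, and the number of terms.

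If the coefficients lie in $\Lambda$, the constants $1$ and $\zeta$ suffice, and the system can be built in time polynomial in these quantities and the moduli of the coefficients.
\end{lemma}

\begin{proof}
Compute each monomial by Lemma~\ref{lem:mult}. A coefficient in $\Lambda$ is an integer combination of $1$ and $\zeta$. In general, scale the equations so that every coefficient has modulus at most $2$, and write it as a sum of two unit constants. Once the monomials have been multiplied by these constants, the equations are linear.

Every variable now has the form $\psi(x,y)$, where $\psi$ comes from a fixed finite list of continuous functions on the torus, and $x,y$ are unit constants times monomials of degree at most $d$. On $W$ these monomials are within $\eta$ of $1$. Narrowness for small $\eta$ follows from uniform continuity.
\end{proof}

\subsection{Blueprints}\label{sec:blueprints}

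\begin{definition}
A \emph{blueprint} is a linkage whose graph is a planar loopless multigraph, with edge lengths allowed by the mode and an \emph{origin} vertex pinned at $0$. Its edges are directed, and their vectors $w$ may be constrained in two ways, using lattice directions $\delta$.
\begin{itemize}
\item An edge of length $\ell$ may be \emph{frozen}: $w=\ell\delta$.
\item In unit mode, an edge may carry \emph{stops}: $\re(w\bar\delta)\ge1/4$.
\end{itemize}
Configurations must satisfy these constraints, but may have crossings. We require that all stops hold strictly in every configuration. We also require that each edge has an \emph{axis}, a lattice direction $e$ with $\re(w\bar e)>0$ in every configuration.
\end{definition}

\begin{lemma}\label{lem:blueprint}
Given a narrow linear system and some integer linear forms in its variables, we can build in polynomial time a blueprint whose configurations correspond bijectively, by linear maps, to the solutions. For each given form, some vertex is located at twice its value. If the only constants are $1$ and $\zeta$, the origin is the only pin.
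\end{lemma}

\begin{proof}
Begin with $\{1,2\}$ mode. Start with a path from the origin that has one edge of vector $2u$ for each variable $u$, with the constants first. Freeze the edges for $1$ and $\zeta$, and use pins to prescribe any other constants. We maintain a plane graph and a \emph{current path} from the origin along its outer face. There are three moves.

\emph{Copy.} On a current edge $pq$ of vector $w$, glue a wheel with rim $p,r,r',q$. The rim edges have length $2$ and the four spokes have length $1$. The hub must be the midpoint of every rim edge. So the new current subpath $p,r,r',q$ has vectors $w,-w,w$.

\emph{Swap.} On a current subpath $p,q,r$ with vectors $w,w'$, glue a path $p,q',r$ of two edges of length $2$. Inside the new face, add a vertex $z$ joined to $p,q$ by unit edges, a vertex $z'$ joined to $q',r$ by unit edges, and an edge $zz'$ of length $2$. Then $z'-z$ is the average of $q'-p$ and $r-q$. All three have length $2$, so they are equal. The new current subpath $p,q',r$ has vectors $w',w$.

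\emph{Close.} Identify the two ends of a current subpath with an even number of edges. This preserves planarity and says exactly that its vectors sum to zero. It creates no loop, because the vertices that have been on current paths induce a bipartite graph.

Copy and Swap extend each configuration in exactly one way. For each equation, use them to collect $2|c_j|$ edges of vector $2\operatorname{sign}(c_j)u_j$ at the far end of the path, keeping one edge for every variable in reserve. Then close this subpath. For each linear form, collect its terms at the start of the path. All edge vectors are $\pm u$ or $\pm2u$, so narrowness provides the axes.

For unit mode, replace each edge of length $2$ by a trapezoid of three unit triangles with that edge as its long side. If the edge was frozen, freeze one half of the long side. The graph stays planar. If the old vector was $2u$, the seven new edges have intended vectors $\zeta^ju$, and we must prevent folding.

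A stop confines an edge to within $\arccos(1/4)\approx75.5^\circ$ of its direction. So two stops with consecutive lattice directions confine it to an arc of about $91^\circ$. Any arc of $30^\circ$ lies in the interior of such an arc. Choose one, $I$, for $u$, and confine each edge with intended vector $\zeta^ju$ to $\zeta^jI$. Divide each edge vector by its factor $\zeta^j$. In a correctly oriented triangle the three quotients are equal. In a reversed one they differ by $120^\circ$, which is impossible inside $I$. So the trapezoid has exactly its intended configurations.
\end{proof}

\subsection{Implementing Blueprints with Bodies}\label{sec:simulate}

\begin{lemma}\label{lem:simulate}
From a blueprint $\mathcal P$ we can build in polynomial time a globally noncrossing linkage $\cL$ of the same mode, with $\Conf(\cL)\cong\Conf(\mathcal P)\times E$ for a nonempty finite set $E$. In $\{1,2\}$ mode, $E$ is a point. For each vertex $v$ of $\mathcal P$, the linkage contains a body $\cB_v$ whose skeleton is translated from a fixed drawing by the position $\tau_v$ of $v$. The origin accounts for three pins, and every other pin of $\mathcal P$ for one.
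\end{lemma}

\begin{proof}
\emph{Connectors.}
All bodies are drawn on one honeycomb. A \emph{site} $(z,e,c)$ for a directed edge $uv$ consists of a tip of $\cB_u$ at $z$ pointing in direction $e$, and a tip of $\cB_v$ at $z+ce$ pointing in direction $-e$. The two tips are distinct vertices even if $c=0$. An edge of length $\ell$ receives the following sites.
\begin{enumerate}
\item It has five sites with $c=0$ and $e$ equal to its axis, at the points $z_0+He\{0,\omega,2\omega,\bar\omega,2\bar\omega\}$ for some $z_0\in\Lambda$ and a large integer $H$. At each, join the tips by an edge of length $\ell$.
\item If it is frozen to $\ell\delta$, it has a site with $e=-\delta$ and $c=\ell+1$. Join the tips by a unit edge.
\item For each stop with direction $\delta$, it has a site with $e=-\delta$ and $c=2$. Join the tips by a path of two unit edges.
\end{enumerate}
Pin three noncollinear skeleton vertices of the origin's body where they are drawn. For each other pinned vertex $v$, pin one skeleton vertex of $\cB_v$ at its drawn position plus the pin of $v$.

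\emph{Layout.}
Let $n$ be the size of $\mathcal P$. Add a parallel edge for each site of type 2 or 3. Subdivide the edges and draw the graph with straight segments on a polynomial grid \cite{FPP}. Insert into each edge a small detour, with a bounded number of bends, containing a segment of the required direction $e$. Split each original edge into five parallel strands. Give each vertex an extra short branch for its seed.

Magnify the drawing by a polynomial factor, cut the strands at the sites, and replace each resulting star by a nearby honeycomb tree with the required tips. Lemma~\ref{lem:seed} turns it into a body. With enough magnification, points of different bodies are more than $4n+20$ apart, unless they lie in the two sectors of a common site. Likewise each site is that far from all other sites and from all parts of bodies outside its two sectors.

\emph{Constraint and uniqueness.}
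In any configuration, the skeleton of each $\cB_v$ is moved by an isometry $\phi_v$. For an edge $uv$, write $\phi_v(z)-\phi_u(z)=Dz+w$, where $D$ is the difference of the linear parts. The quadratic function $|Dz+w|^2$ equals $\ell^2$ at three points on each of two nonparallel lines. So $D$ kills the directions of both lines, and $D=0$. By connectivity and the three pins, every $\phi_v$ is a translation by some $\tau_v$, and $w=\tau_v-\tau_u$ has length $\ell$.

The tips of a site now differ by $ce+w$. A site of type 2 says $|w-(\ell+1)\delta|=1$, that is, $w=\ell\delta$. A site of type 3 says $|w-2\delta|\le2$, that is, $\re(w\bar\delta)\ge1/4$. So $(\tau_v)$ is a configuration of $\mathcal P$.

Conversely, every configuration of $\mathcal P$ gives configurations of $\cL$. The only choices are the finitely many internal states of the bodies and the side on which each two-edge path bends. Since stops hold strictly, the two sides are always distinct and vary continuously. This gives the product structure. In $\{1,2\}$ mode there are no choices.

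\emph{Noncrossing.}
Each body is noncrossing by Lemma~\ref{lem:seed}. Since $|\tau_v|\le2n$, any other crossing would involve only the two sectors and the connector of one site. In all three cases $\re((ce+w)\bar e)>0$. So the translated sectors lie on opposite sides of a slab perpendicular to $e$, and meet it only at their tips. A one-edge connector lies in this slab. For a two-edge connector, $2e+w$ has length in $[1,2)$ and makes an angle of at most $30^\circ$ with $e$. The two edges form a nondegenerate triangle with it, with base angles at most $60^\circ$. So they lie in the slab too.
\end{proof}

\subsection{Combining the Gadgets}\label{sec:combine}

Lemmas~\ref{lem:system}, \ref{lem:blueprint}, and~\ref{lem:simulate} turn any set $W$ as in Lemma~\ref{lem:system} into a globally noncrossing linkage with configuration space $W\times E$. It remains to choose $W$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
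\textbf{Part I.}
We may assume $d\ge1$. Represent the $j$th point by two unit variables:
\[
w_j=2K\bigl((x_j-1)+\zeta(x_j'-1)\bigr).
\]
The expression in the outer brackets is a local diffeomorphism at $(1,1)$. Choose an integer $\kappa=O(d)$ with $2/\kappa\le\eta/d$, and so large that this map is injective where both variables are within $2/\kappa$ of $1$. Put $Q=\sum_j(|x_j-1|^2+|x_j'-1|^2)$. By the inverse function theorem, for some integer $K=O(\kappa\rho m)$, every point of $[-\rho,\rho]^{2m}$ is represented with $Q\le1/\kappa^2$.

Take two more unit variables $a,b$, and define $W$ by
\[
F(w_1,\dots,w_m)=0,\qquad Q=|a-1|^2,\qquad |a-1|^2+|b-1|^2=\frac{a-a^{-1}}{\kappa\sqrt{-3}}.
\]
We have $|u-1|^2=2-u-u^{-1}$ for a unit $u$, and the oblique coordinates of $w$ are $(\zeta\bar w-\bar\zeta w)/\sqrt{-3}$ and $(w-\bar w)/\sqrt{-3}$. So these equations have degree at most $d$ in the variables and their inverses.

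Write $a=e^{i\alpha}$ with $|\alpha|\le\pi$. The last equation is solvable exactly when $0\le\tan(\alpha/2)\le1/(\kappa\sqrt3)$. On this interval, $|a-1|^2$ increases from $0$ to $r=4/(1+3\kappa^2)\ge1/\kappa^2$. The solutions are $b=e^{\pm i\beta(\alpha)}$, where $\beta$ is continuous, $\beta(0)=0$, and $|b-1|\le2/\kappa$. Thus every variable is within $2/\kappa$ of $1$ on $W$, and Lemma~\ref{lem:system} applies.

Include the products $\zeta x_j'$ in the linear system, and give the forms $Kx_j+K(\zeta x_j')$ to Lemma~\ref{lem:blueprint}. Let $X$ consist of distinct skeleton vertices in the corresponding bodies. Their positions are the $w_j$ plus constants. So $X$ draws a translate of the part of $Z(F)$ represented with $Q\le r$, which gives both inclusions.

A point of this set determines the $x_j$, the $x_j'$, and $a$ continuously. It leaves at most two values of $b$, so the drawing is rigid. A path is lifted by keeping the sign in $b=e^{\pm i\beta(\alpha)}$ and the element of $E$ constant. Each equation coming from $F$ has at most $(4m+1)^d$ terms, which gives the size bound.

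\smallskip\noindent\textbf{Part II.}
After clearing denominators, the coefficients lie in $\Lambda$ and have modulus $\operatorname{poly}(m^d,d^d,M)$. So the only constants are $1$ and $\zeta$, the running time is as claimed, and the only pins are the three on the origin's body. By Lemma~\ref{lem:seed}, every configuration of the unpinned graph is carried by exactly one isometry to a configuration that respects them.

\smallskip\noindent\textbf{Part III.}
The only point of $W$ with all $w_j=0$ has all variables equal to $1$. So the configurations over $t$ are indexed by $E$, which is a point in $\{1,2\}$ mode. At this point of $W$, all edge vectors of the blueprint belong to a fixed finite subset of $\bQ(\zeta)$. Hence the $\tau_v$ lie in $\bQ(\zeta)$ and have bounded denominators. In $\{1,2\}$ mode every vertex is a lattice point plus some $\tau_v$. In unit mode, the vertices of guards, seeds, and two-edge connectors have additional offsets from a fixed finite set of algebraic numbers.

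\smallskip\noindent\textbf{Part IV.}
We must embed $V$ in a torus as an algebraic set, without gaining points at infinity. By Schm\"udgen's theorem, for a large constant $c$ there are polynomials $P_j$ with $c-|v|^2=\sum P_j(v)^2$ on $V$. Appending the $P_j(v)$ as coordinates, we may assume that $V$ lies on a sphere in $\bR^n$. After a similarity, the sphere is as close to $(1,\dots,1)$ as we like. Homogenize the equations of $V$, including that of the sphere. Their real projective solutions $(t_0:\dots:t_n)$ are exactly the points $(1:v)$ with $v\in V$. In particular, all $t_j$ are nonzero.

For $0\le j<l\le n$ take a unit variable $u_{jl}$, and put $a_{jl}=u_{jl}-i$ and $a_{lj}=1-iu_{jl}$. The map $u_{jl}\mapsto(a_{jl}:a_{lj})$ identifies the unit circle with the real projective line and sends $1$ to $(1:1)$. Define $W$ by two families of equations. First, for all distinct $j,l,h$, require
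\begin{equation}\label{eq:triple}
a_{jl}a_{lh}a_{hj}=a_{lj}a_{hl}a_{jh}.
\end{equation}
Second, for each $h$, take the homogeneous equations of $V$ at $t_h=1$ and $t_j=a_{jh}/a_{hj}$ $(j\ne h)$, with denominators cleared. Every point of $V$ gives a point of $W$ through $(a_{jl}:a_{lj})=(t_j:t_l)$.

Conversely, consider a point of $W$, and write $j\prec l$ if $a_{jl}=0$. The numbers $a_{jl}$ and $a_{lj}$ never vanish together, so \eqref{eq:triple} makes $\prec$ a strict partial order. For a maximal $h$, all $a_{hj}$ are nonzero. The second family then shows that $t_h=1$ and $t_j=a_{jh}/a_{hj}$ define a point of $V$. By \eqref{eq:triple}, $(a_{jl}:a_{lj})=(t_j:t_l)$ for all $j,l$.

Thus $V$ and $W$ correspond through pole-free rational maps. Shrinking the sphere brings $W$ arbitrarily close to $(1,\dots,1)$ without raising the degrees, so Lemma~\ref{lem:system} applies. In $\{1,2\}$ mode, $E$ is a point and the remaining correspondences are affine. This completes the proof.
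\end{proof}

\section{Open Problems}

Our unit seed is enormous. What is the smallest realizable, globally noncrossing unit-distance graph with more than three vertices?

Part~IV gives exactly one copy of $V$ only in $\{1,2\}$ mode. Theorem~\ref{thm:none} rules out globally rigid unit bodies, but says nothing about linkages with many pins. Is every compact real algebraic set homeomorphic to the configuration space of a globally noncrossing unit linkage?

Finally, the proof of Theorem~\ref{thm:none} is specific to the plane. Is there a globally rigid unit-distance graph in $\bR^3$ with more than four vertices?

\end{document}
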